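# A Tight Reduction for the Bichromatic $k$-Set Problem in $\mathbb{R}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\cup B$ be a set of $n$ red and blue points in $\mathbb{R}^2$, and let $2\le k\le n/2$. The bichromatic $k$-set problem asks in how many ways a line can misclassify exactly $k$ of these points. Equivalently, it asks for the complexity of the $k$-level in an arrangement of $n$ halfplanes. Chan gave the upper bound $O(nk^{1/3}+n^{5/6-\varepsilon}k^{2/3+2\varepsilon}+k^2)$. We show that the worst-case answer is $\Theta(k^2+f(n,k))$, where $f(n,k)$ is the answer to the ordinary $k$-set problem. Dey's bound on $f$ then gives $O(nk^{1/3}+k^2)$, and a recent improvement of it gives $O(nk^{1/3-\varepsilon_0}+k^2)$ for an absolute constant $\varepsilon_0>0$. Every further improvement for one color carries over to two colors without loss.

## 1 Introduction

A linear classifier for a set of "red" points $R$ and a set of "blue" points $B$ is a line that should have $R$ below it and $B$ above it. On noisy data no such line exists, so one accepts a number $k$ of misclassified points. An exact algorithm that looks for the best such line has to search among the combinatorially different ones, and so it matters how many there are. If all points are red, this is the classical $k$-set problem. With two colors the errors occur on both sides of the line, and can be traded against each other. As a result, the set of acceptable lines may have $\Omega(k^2)$ components or holes [10]. It was not known whether this is the only price of the second color.

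**The goal.** We work in the dual plane, where the points become red and blue lines and a classifier becomes a point. A point *violates* a red line if it lies strictly above it, and a blue line if it lies strictly below it. Its *depth* is the number of lines it violates, which is the number of errors of the classifier. A *$k$-vertex* is a vertex of depth $k$ in the arrangement of the lines. We consider three maxima, over arrangements in general position:

- $F(n,k)$ is the maximum number of $k$-vertices for $n$ red and blue lines.
- $f(n,k)$ is the maximum number of $k$-vertices for $n$ red lines.
- $L(m)=\max_j f(m,j)$ is the maximum complexity of any single level of $m$ red lines.

Swapping the colors turns depth $k$ into depth $n-2-k$, so it suffices to study $k\le n/2$. We wish to determine $F$ in terms of $f$.

**Related Work.** Erdős, Lovász, Simmons, and Straus [9] proved $f(n,k)=O(n\sqrt{k})$, and Dey [6] improved this to $O(nk^{1/3})$. A recent preprint of OpenAI [14] shows that there is an absolute constant $\varepsilon_0>0$ such that $f(n,k)=O(nk^{1/3-\varepsilon_0})$ for $1\le k\le n/2$. Tóth [15] gave the lower bound $ne^{\Omega(\sqrt{\log k})}$. Lower bounds [8] and upper bounds [1] on $L$ are known to transfer to $f$.

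Arrangements of halfplanes were studied by Linhart [13]. Chan [4] disproved a conjecture from that paper, and showed that for every fixed $\varepsilon>0$
$$F(n,k)=O(nk^{1/3}+n^{5/6-\varepsilon}k^{2/3+2\varepsilon}+k^2).$$
As far as we know, this is the best previous bound. Its middle term dominates for $k$ between roughly $n^{1/2}$ and $n^{5/8}$, and no construction accounts for it.

Glazenburg, van Kreveld, and Staals [10] use Chan's bound to analyze algorithms for classification with $k$ outliers. Building on Chan's algorithm for linear programming with violations [3], they cover the low levels by concave and convex chains. They then handle one line at a time, through the intervals that the chains induce on it. This works because a line has only $O(k)$ intersections in the relevant part of the arrangement, so that there are only $O(k^2)$ red-blue intersections there.

**Results.** We turn this line-by-line view into a counting argument, and obtain our main result:

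**Theorem 1.** *For $2\le k\le n/2$ we have $F(n,k)=\Theta(k^2+f(n,k))=\Theta(k^2+(n/k)L(k))$.*

The ordinary $k$-set problem remains open, but it is now the only obstacle in the bichromatic problem. Substituting the bounds of [6] and [14] gives:

**Corollary 2.** *For $2\le k\le n/2$ we have $F(n,k)=O(nk^{1/3}+k^2)$, and in fact $F(n,k)=O(nk^{1/3-\varepsilon_0}+k^2)$. In particular, $F(n,k)=\Theta(k^2)$ for $n^{3/5}\le k\le n/2$.*

For example, at $k=n^{3/5}$ Chan's bound is about $n^{37/30}$, whereas the true value is $\Theta(n^{6/5})$. Only the bound involving $\varepsilon_0$ depends on [14].

As a warmup, Section 2 shows that a curve that changes level only a few times is no more complex than a single level. Section 3 introduces the chains and proves the lower bounds. Section 4 gives a bound of $O(X+m^{1.34})$ for $m$ lines with $X$ red-blue intersections. This is not tight, so we can afford it only on a small part of the arrangement.

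The main challenge is that the blue lines may force the bichromatic level to change its red level very often. In Section 5 we show that these changes, apart from a linear number, take place in a few small trapezoids. The reason is that a blue line that keeps returning to the level forces many red chains to cross each other. This gives the following bound, in which a *region* is a bounded open convex polygon.

**Theorem 3.** *Suppose that a region meets at most $r$ lines, at most $b$ of which are blue, and contains $X$ red-blue intersections. Then for every $k$ it contains $O(X+L(r)+rb^{0.99})$ $k$-vertices.*

In Section 6 we cover all $k$-vertices by regions in which one color is rare on average, and derive Theorem 1.

**Applications.** The four faces around a vertex of depth $d$ have depths $d$, $d+1$, $d+1$, and $d+2$. Our upper bound holds for the vertices of each depth $j\le k$. It therefore also bounds the number of faces of depth $k$, that is, the number of different $k$-element sets that a line can misclassify. Likewise, it bounds the boundary complexity of the set of lines with at most $k$ errors, which the exact algorithms of [10] construct.

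It also bounds the number of oriented planes that pass through one fixed point and two other points of a generic $n$-point set in $\mathbb{R}^3$, and have exactly $k$ points on their positive side. Indeed, put the fixed point at the origin and write the normals as $(x,y,\pm1)$. For each sign, every other point defines a halfplane in the $xy$-plane.

**Open Problems.** In $\mathbb{R}^3$, Chan [4] proves the bound $O(nk^{3/2}+n^{0.5034}k^{2.4932}+k^3)$. Can its middle term be removed as well? This would improve his bound on ordinary $k$-sets in $\mathbb{R}^4$. Our constants are also large, and it would be interesting to find a proof with small ones.

## 2 Following a changing level among red lines

The *rank* $\rho(p)$ of a point $p$ is the number of red lines strictly below it. We first show that vertices of different ranks can be moved onto one level, at a cost of one extra line per change of rank.

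**Lemma 4.** *Let $v_1,\dots,v_N$ be vertices in an arrangement of $r$ red lines, in order of strictly increasing $x$-coordinate. If $\sum_i|\rho(v_{i+1})-\rho(v_i)|\le D$, then $N\le L(r+D)$.*

*Proof.* Consider a nearly vertical red line passing between $v_i$ and $v_{i+1}$. If its slope is negative, it passes above $v_1,\dots,v_i$ and below the other vertices. It thus increases $\rho(v_{i+1})-\rho(v_i)$ by one, and leaves the other differences unchanged. If its slope is positive, it decreases this difference by one. Hence at most $D$ generic lines of this kind make all ranks equal. Finally, $L$ is nondecreasing, since we can always add a line above all vertices. ∎

## 3 Preliminaries

**General definitions.** General position means that no line is vertical, no two lines are parallel, no three are concurrent, and the vertices have distinct $x$-coordinates. A vertex is *red* or *blue* if both of its lines have that color, and *mixed* otherwise. Reflecting the plane in the $x$-axis and swapping the colors preserves all depths. A line that misses a region contributes the same amount to the depth of all its points. When counting inside a region, we may therefore discard such lines and adjust $k$.

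We use three standard results.

- *Crossing lemma* [2, 12]. A simple graph with $m$ vertices and $e\ge4m$ edges, drawn with straight segments on points in general position, has at least $e^3/(64m^2)$ pairs of crossing edges.
- *Cuttings* [5]. For $m$ lines and $1\le s\le m$, the plane can be partitioned into $O(s^2)$ possibly unbounded triangles, whose interiors each meet at most $m/s$ lines.
- *Nets* [11]. For $s\ge 2$, a sample of $O(s\log s)$ independent draws from $m$ lines has the following property with probability at least $3/4$. Any two points that are strictly separated by more than $m/s$ of the lines are strictly separated by a sampled line.

**Lemma 5.** *For every constant integer $c$ and all $m\ge2$ we have $L(cm)=O(L(m))$.*

*Proof.* Take a cutting of the $cm$ lines with $s=c$. Each of its $O(1)$ triangles has at most $L(m)$ vertices of a given depth in its interior, and $O(m)$ vertices on its boundary. Moreover $L(m)\ge m-1$, since all lines can appear on the lower envelope. ∎

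**Lemma 6.** *Let $Q$ be a segment or triangle whose corners have depth at most $\kappa$. Then all points of $Q$ have depth at most $3\kappa$, and at most $3\kappa+6$ lines meet $Q$.*

*Proof.* A line violated by a point of $Q$ is violated by a corner. A line that meets $Q$ passes through a corner or strictly separates two corners. In the second case it is violated by one of them. ∎

**Concave chains.** We use a bichromatic version of the chain decomposition of [1, 6]. Let $\Delta$ be a region or the whole plane, and let $j$ be an integer. Take the edges of the arrangement that lie on red lines and have depth at most $j$, and clip them to $\Delta$.

At a vertex of depth less than $j$, we link the two edges on each red line. At a red vertex of depth $j$ only the two lower edges are present, and we link these, which creates a concave turn. At a mixed vertex of depth $j$ only one red edge is present, and the chain ends. We call the resulting curves the *$j$-chains*.

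**Lemma 7.** *Suppose $\Delta$ meets $m$ lines and contains $X_j$ mixed $j$-vertices. The $j$-chains are at most $m+X_j$ edge-disjoint graphs of concave functions. They turn exactly at the red $j$-vertices in $\Delta$, and at most two of them pass through any red vertex.*

*Proof.* Only the count is not immediate. Every chain has two ends. An end is a mixed $j$-vertex, or one of the two ends of $\ell\cap\Delta$ for a red line $\ell$. Each of these belongs to at most one chain. ∎

If there are only red lines and $\Delta$ is the plane, every chain is defined for all $x$. At any $x$, the $j$-chains then occupy the lowest $j+1$ lines (all lines if there are fewer, and none if $j<0$). The symmetric construction decomposes the remaining edges into convex chains.

### 3.1 The lower bounds

Both constructions below are known [8, 10]. We include them to obtain the exact range of $k$.

**Lemma 8.** *For $2\le k\le n/2$ we have $f(n,k)=\Omega((n/k)L(k))$ and $F(n,k)=\Omega(k^2)$.*

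*Proof.* Take $k$ red lines with $L(k)$ vertices of some depth $j$. For $i=1,\dots,\lfloor n/k\rfloor-1$, make a copy under the map
$$(x,y)\mapsto(i+\eta x,\;-i^2-2i\eta x+\eta^2y).$$
As $\eta\downarrow0$, the vertices of copy $i$ tend to $(i,-i^2)$, and its lines tend to the tangent of $y=-x^2$ at that point. For small $\eta$, the lines of each copy therefore pass above the vertices of all other copies, and those vertices keep their depths. Add $k-j$ lines below all these vertices. There are at least $n/(3k)$ copies, and each now has $L(k)$ vertices of depth $k$.

For the second bound we may assume $k\ge4$. Replace each of $k-2$ generic lines by a thin strip, with a red line on top and a blue line at the bottom. A point violates one of these two lines if it is outside the strip, and neither otherwise. The corners of the $\binom{k-2}{2}$ crossings of two strips thus have depth $k-4$. Four red lines far below raise this depth to $k$.

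Both constructions use at most $n$ lines. We put any remaining lines far above, color them red, and perturb into general position. ∎

## 4 A bound in terms of the red-blue intersections

In this section $\Delta$ is a region that meets $m$ lines and contains $X$ mixed vertices. We first bound the number of vertices in a range of depths, and then use this to bound a single depth.

### 4.1 Consecutive depths

The following lemma is Dey's argument [6], with the ends of the chains taken into account. We claim no novelty for it.

**Lemma 9.** *Let $I$ be a set of $w\ge1$ consecutive integers. Then $\Delta$ contains $O(m^{4/3}w^{2/3}+(mX)^{2/3})$ vertices with depth in $I$.*

*Proof.* There are $X\le(mX)^{2/3}$ mixed vertices, since $X\le m^2$. By symmetry it remains to count the red ones. Form a graph on the points dual to the red lines meeting $\Delta$, with a straight edge for every red vertex in $\Delta$ whose depth is in $I$.

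By Lemma 7 there are at most $mw+X$ chains in total over all $j\in I$, and every counted vertex is a turn of one of them. Suppose the edges of two vertices $u$ and $v$ cross. By duality, the slope of the line $uv$ lies strictly between the slopes of the two lines through $u$, and likewise at $v$. So if the chain $c$ turns at $u$ and the chain $c'$ turns at $v$, the line $uv$ passes strictly above $c\cup c'$ except at $u$ and $v$. We call such a pair $(u,v)$ a *bridge* of $c$ and $c'$.

The bridges of $c$ and $c'$ are edges of the upper hull of $c\cup c'$, so their $x$-ranges have disjoint interiors. Consider one, with $u$ left of $v$.

- Suppose both chains are defined on $[x(u),x(v)]$. Then $c$ is strictly higher at $x(u)$, and $c'$ is strictly higher at $x(v)$. Their first meeting point in between is a red vertex on both chains.
- Otherwise, the left end of $c'$ lies over $[x(u),x(v))$ or the right end of $c$ lies over $(x(u),x(v)]$. This accounts for at most four bridges of the pair.

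A red vertex lies on at most $2w$ chains. The number of bridges is therefore $O(m^2w^2+(mw+X)^2)=O((mw+X)^2)$. By the crossing lemma, the graph has $O(m+m^{2/3}(mw+X)^{2/3})$ edges. ∎

### 4.2 A single depth

Lemma 9 is not linear in $X$. We repair this by a recursion at one fixed scale, in which $X$ adds up exactly over disjoint cells. Such recursions are common in arguments with cuttings, and one is also used in [14].

**Lemma 10.** *For every $\theta>4/3$ there is a constant $A$ such that, for every $k$, the region $\Delta$ contains at most $A(X+m^\theta)$ $k$-vertices.*

*Proof.* We use induction on $m$. We will choose a large constant $s$, and then a constant $A\ge8s$. If $m<8s$ or $X\ge m^2/s$, the trivial bound $m^2$ suffices. So assume that $m\ge8s$ and $X<m^2/s$.

*Sampling.* Call a vertex in $\Delta$ *close* if its depth differs from $k$ by at most $6m/s$. By Lemma 9 there are $O(m^2/s^{2/3})$ close vertices. Draw $t=O(s\log s)$ of the $m$ lines. Both lines of a given vertex are drawn with probability at most $(t/m)^2$. By Markov's inequality, some sample has the net property and only $O(s^{4/3}\log^2s)$ close vertices. Fix such a sample.

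*The cells.* Mark the vertices of the sample in $\Delta$, and the points where sampled lines meet $\partial\Delta$. The $m$ lines meet $\partial\Delta$ twice each. We can thus mark $O(s)$ further points of $\partial\Delta$ so that every open arc between consecutive marks meets at most $m/s$ of these lines. The sample cuts $\Delta$ into convex faces. We cut each face further along the vertical lines through the marks on its boundary, and call the resulting open sets *cells*.

Every cell is a region with a mark on its boundary, and every mark is on the boundary of $O(1)$ cells. The boundary of a cell consists of at most four sides. Each side is a segment in the closure of one face, or an arc of $\partial\Delta$ without interior marks. By the net property and the choice of the marks, at most $m/s$ lines cross the interior of a side. At most two lines pass through each endpoint of a side. So a cell meets at most $4m/s+8\le5m/s$ lines.

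*Counting.* Suppose a cell contains a $k$-vertex, and let $p$ be a mark on its boundary. The depth of $p$ differs from $k$ by at most $5m/s+2\le6m/s$. Hence $p$ is a close vertex of the sample, or one of the $O(t)$ marks on $\partial\Delta$. It follows that only $N=O(s^{4/3}\log^2s)$ cells contain a $k$-vertex, where the hidden constant is absolute.

A vertex that lies in no cell lies on a sampled line or on one of $O(t^2)$ vertical lines. There are $O(tm+t^2)$ such vertices. The cells are disjoint, so by induction the number of $k$-vertices is at most
$$AX+NA(5m/s)^\theta+O(tm+t^2).$$
Since $\theta>4/3$, we can choose $s$ so that $N(5/s)^\theta\le1/2$. We then choose $A$ so that the last term is at most $Am^\theta/2$. ∎

From now on we use Lemma 10 with $\theta=1.34$.

## 5 Regions with few blue lines

In this section we prove Theorem 3. We discard the lines that miss the given region $\Delta$, and consider the remaining lines in the whole plane. We may assume that exactly $b$ of them are blue. The case $b=0$ is immediate. If $b\ge\sqrt r$, then $r^{1.34}\le rb^{0.68}$ and Lemma 10 suffices. So assume $1\le b<\sqrt r$.

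### 5.1 Overview

Every $k$-vertex has rank in $[k-b,k]$. We cover the parts of the blue lines that come near these ranks by a constant number of families of trapezoids. Inside the trapezoids we apply Lemma 10. Outside them the rank of the $k$-vertices changes slowly enough for Lemma 4. The difficulty is to keep the trapezoids few and small, and we start with the lemma that makes this possible.

### 5.2 Blue lines that return to the level

A *return* is a closed segment of a blue line whose endpoints have rank in $[k-2b,k+2b]$. We require that its endpoints lie on no red line, and share their $x$-coordinate with no vertex. The *length* of a return is the number of red lines that cross it.

The blue lines could carry $br/\lambda$ returns of length $\lambda$ in total. If their $x$-ranges have to be disjoint, there are considerably fewer.

**Lemma 11.** *Let $\lambda\ge24b$. A family of returns of length at least $\lambda$ with pairwise disjoint $x$-ranges has at most $2b+16r\sqrt b/\lambda$ members.*

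*Proof.* Consider the arrangement of only the red lines. Take its concave $k$-chains, and the convex chains that cover its remaining edges. For every return, at least $\lambda/2$ of its crossings are with concave chains, or at least $\lambda/2$ are with convex chains. We show that there are at most $b+8r\sqrt b/\lambda$ returns of the first kind.

Let $\sigma$ be such a return, on the blue line $\ell$. A concave chain lies strictly above $\ell$ over a single open interval, possibly empty. We call the chain a *hump* of $\sigma$ if this interval is nonempty and lies in the $x$-range of $\sigma$. A hump crosses $\sigma$ twice. Any other concave chain that crosses $\sigma$ does so once, and passes above an endpoint.

The concave chains occupy the lowest $k+1$ lines, and the endpoints of $\sigma$ have rank at least $k-2b$. So at most $2b+1$ concave chains pass above each endpoint. The number of humps of $\sigma$ is therefore at least
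$$\tfrac12\bigl(\lambda/2-2(2b+1)\bigr)\ge\lambda/8 .$$

Let $n_\ell$ be the number of returns of the first kind on $\ell$. A chain is a hump of at most one of them. Hence there are at least $\binom{n_\ell}{2}(\lambda/8)^2$ pairs $\{c,c'\}$ in which $c$ and $c'$ are humps of different returns on $\ell$. For such a pair, let $I$ and $I'$ be the intervals over which $c$ and $c'$ are above $\ell$. Over $I$ we have $c>\ell\ge c'$, and over $I'$ we have $c'>\ell\ge c$. So $c$ and $c'$ meet at a red vertex between $I$ and $I'$. We charge the triple $(\ell,\{c,c'\})$ to one such vertex.

We claim that no vertex is charged twice. By Lemma 7, a vertex determines the pair $\{c,c'\}$. Suppose that this pair also occurs with another blue line $\tilde\ell$. The interval over which $c$ is above $\tilde\ell$ belongs to a return on $\tilde\ell$, so it is disjoint from $I$. Over $I$ we thus have $\ell<c\le\tilde\ell$. In the same way, $\ell<\tilde\ell$ over $I'$.

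The $x$-coordinates at which $\ell<\tilde\ell$ form a half-line. This half-line contains $I$ and $I'$, and hence the $x$-coordinate of the vertex charged for $\ell$. By the same argument, the vertex charged for $\tilde\ell$ lies where $\tilde\ell<\ell$. This proves the claim.

It follows that $\sum_\ell\binom{n_\ell}{2}(\lambda/8)^2\le\binom r2$, and so $\sum_\ell\max(n_\ell-1,0)^2\le64r^2/\lambda^2$. The Cauchy–Schwarz inequality gives $\sum_\ell n_\ell\le b+8r\sqrt b/\lambda$.

At most $2b$ convex chains pass below an endpoint of a return. The reflected argument thus gives the same bound for the returns of the second kind. ∎

### 5.3 Covering the blue lines near the level

**Pieces.** Clip the blue lines to a vertical slab that has all vertices in its interior. Cut each of them into closed segments, called *pieces*, and number these from left to right. Every piece is crossed by exactly $b$ red lines, except that the last piece of a line may be crossed by fewer. We choose the endpoints off the red lines, and at $x$-coordinates different from those of the vertices. A blue line has at most $r/b+1\le2r/b$ pieces.

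A piece is *near* if it contains a point with rank in $[k-b,k]$, and *far* otherwise. The rank changes in steps of one along a piece. Hence all points of a near piece have rank in $[k-2b,k+2b]$. On a far piece, either all ranks exceed $k$ or all ranks are less than $k-b$.

**Scales.** Let $q=\lceil b^{1/40}\rceil$, and let $q_i=25q^i$ for $0\le i\le14$. For $0\le i\le13$, a near piece with number $a$ is *supported at scale $i$* if its line has near pieces with numbers $a^-$ and $a^+$ such that
$$q_i\le a-a^-\le q_{i+1}\qquad\text{and}\qquad q_i\le a^+-a\le q_{i+1}.$$
The *class* of a near piece is the smallest scale at which it is supported. If it is not supported at any scale, its class is 14.

**Lemma 12.** *There are $O(r/b^{0.35})$ pieces of class 14.*

*Proof.* Let $0\le i\le13$, and consider a block of at most $q_{i+1}$ consecutive pieces of one line. A near piece whose number differs by at least $q_i$ from those of both the first and the last near piece of the block is supported at scale $i$. So the pieces of class 14 in the block lie in two blocks of at most $q_i$ pieces.

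Divide a line into $\lceil2r/(bq_{14})\rceil$ blocks of at most $q_{14}$ pieces, and apply this observation for $i=13,\dots,0$. Each initial block contains at most $25\cdot2^{14}$ pieces of class 14. Summing over the blue lines gives $O(b+r/q^{14})$. This is $O(r/b^{0.35})$, since $q^{14}\ge b^{0.35}$ and $b<\sqrt r$. ∎

**Trapezoids.** We now cover the pieces of each class separately.

**Lemma 13.** *For every $0\le i\le14$ there is a family $\mathcal T_i$ of open trapezoids, with vertical sides and disjoint $x$-ranges, that has the following properties.*

1. *A point on a piece of class $i$ that shares its $x$-coordinate with a vertex lies in a trapezoid of $\mathcal T_i$.*
2. *For $i\le13$ there are $O(r/(q^i\sqrt b))$ trapezoids, and each meets $O(q^{i+1}b)$ lines.*
3. *For $i=14$ there are $O(r/b^{0.35})$ trapezoids, and each meets $O(b)$ lines.*

*Proof.* We first choose a set of vertical lines, called *walls*, and an *extension* $\hat e\supseteq e$ of every piece $e$ of class $i$.

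Let $i\le13$, let $a$ be the number of $e$, and fix $a^-$ and $a^+$ as above. We let $\hat e$ be the union of the pieces $a^-,\dots,a^+$. The segment between pieces $a^-$ and $a$ is a return of length at least $(q_i-1)b\ge24q^ib$. The same holds for the segment between pieces $a$ and $a^+$. Collect these two returns for all pieces of class $i$.

A finite family of closed intervals can be pierced by as many points as the size of its largest pairwise disjoint subfamily. Moreover, these points can be taken to be endpoints of the intervals. By Lemma 11, we can thus hit all collected returns with
$$O\bigl(b+r/(q^i\sqrt b)\bigr)=O\bigl(r/(q^i\sqrt b)\bigr)$$
walls. Here we used $b^{3/2}q^i=O(b^{1.85})=O(r)$.

For $i=14$ we let $\hat e=e$, and place a wall through both endpoints of every piece of class 14. Lemma 12 bounds the number of these walls.

In both cases the walls contain no vertex. Furthermore, $\hat e$ meets a wall at or before the left end of $e$, and a wall at or after its right end. So if the open slab between two consecutive walls meets $e$, then $\hat e$ spans that slab.

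Let $\mu=q^{i+1}b$ if $i\le13$, and $\mu=b$ if $i=14$. Every extension is crossed by $O(\mu)$ red lines and contains a near piece. All its points therefore have rank $k\pm O(\mu)$.

Consider a slab that meets at least one piece of class $i$. Clip the extensions of all such pieces to the closed slab, and let $T$ be their convex hull. This is a possibly degenerate trapezoid. Its corners have rank $k\pm O(\mu)$, so $O(\mu)$ red lines meet its two vertical sides. Any other red line that meets $T$ passes above one vertical side and below the other. It thus crosses each of the clipped extensions, so there are only $O(\mu)$ such lines. As there are $b\le\mu$ blue lines, $T$ meets $O(\mu)$ lines in total.

Finally, we move the top of $T$ slightly up and its bottom slightly down, without meeting any new line, and add its interior to $\mathcal T_i$. ∎

### 5.4 Counting the vertices

**Lemma 14.** *The trapezoids contain $O(X+rb^{0.99})$ of the $k$-vertices in $\Delta$.*

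*Proof.* We apply Lemma 10 to $T\cap\Delta$ for every trapezoid $T$. The trapezoids of one family are disjoint, and there are 15 families. So the terms for the mixed vertices sum to $O(X)$. For $i\le13$ the other terms sum to
$$O\!\left(\frac{r}{q^i\sqrt b}\,(q^{i+1}b)^{1.34}\right)=O\!\left(rb^{0.84}q^{1.34+0.34i}\right)=O\!\left(rb^{0.84}q^{5.76}\right)=O(rb^{0.984}).$$
For $i=14$ they sum to $O(rb^{-0.35}b^{1.34})=O(rb^{0.99})$. ∎

**Lemma 15.** *There are $O(L(r))$ $k$-vertices outside the trapezoids.*

*Proof.* A $k$-vertex on a blue line lies on a near piece, and hence in a trapezoid. So the remaining $k$-vertices are red. The *type* of such a vertex $v$ is the set of all $i$ for which a trapezoid of $\mathcal T_i$ lies vertically below $v$. There are at most $2^{15}$ types. Fix one, and let $v_1,\dots,v_N$ be its vertices from left to right.

We claim that for every piece $e$, all $v_j$ in the $x$-range of $e$ lie on the same side of $e$.

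- Suppose $e$ is far. The rank is nondecreasing along an upward vertical line, and every $v_j$ has rank in $[k-b,k]$. So these vertices are all below $e$ if the ranks on $e$ exceed $k$, and all above $e$ otherwise.
- Suppose $e$ has class $i$. The point of $e$ with the same $x$-coordinate as $v_j$ lies in a trapezoid $T\in\mathcal T_i$. This is the only trapezoid of $\mathcal T_i$ at that coordinate, and it does not contain $v_j$. Hence $v_j$ is above $e$ exactly when it is above $T$, that is, exactly when $i$ belongs to the type.

A blue line has at most $r/b+1$ pieces, so the sequence $v_1,\dots,v_N$ changes sides of that line at most $r/b$ times. The number of violated blue lines thus has total variation at most $r$ along the sequence. All $v_j$ have the same depth, so their ranks also have total variation at most $r$. Lemmas 4 and 5 give $N\le L(2r)=O(L(r))$. ∎

Lemmas 14 and 15 together establish:

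**Theorem 3.** *Suppose that a region meets at most $r$ lines, at most $b$ of which are blue, and contains $X$ red-blue intersections. Then for every $k$ it contains $O(X+L(r)+rb^{0.99})$ $k$-vertices.*

## 6 Arbitrary arrangements

We now consider any $n$ red and blue lines. Let $2\le k\le n$ and $0\le j\le k$, and assume that there is at least one $j$-vertex.

**Making one color rare.** Surround every $j$-vertex by a tiny triangle. We choose the corners of these triangles off the lines, with distinct $x$-coordinates, and with depth at most $j+2\le2k$. Let $P$ be the convex hull of all corners. By Lemma 6, every point of $P$ has depth at most $6k$. Applying the lemma again, every segment or triangle in $P$ meets $O(k)$ lines. In particular, a segment in $P$ contains $O(k)$ vertices.

Let $u$ and $u'$ be the leftmost and rightmost points of $P$. Let $P^+$ be the part of the interior of $P$ above the segment $uu'$. It suffices to count the $j$-vertices in $P^+$, since the segment contains $O(k)$ vertices and the part below it is symmetric.

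**Lemma 16.** *At most $4k$ blue lines meet $P^+$, and $P^+$ contains $O(k^2)$ mixed vertices.*

*Proof.* Suppose a blue line contains a point $p\in P^+$. The point of $uu'$ below $p$ violates this line, and hence so does $u$ or $u'$. Both have depth at most $2k$. Each of the at most $4k$ blue lines meets $P$ in a segment, which contains $O(k)$ vertices. ∎

**A hierarchy of regions.** We decompose $P^+$ in the style of Dobkin and Kirkpatrick [7]. Let $U$ be the upper boundary of $P$ from $u$ to $u'$. Every line meets $U$ at most twice. Choose $h$ with $n/k\le2^h<2n/k$. Cut $U$, at points that lie on no line, into $2^h$ arcs that each meet $O(k)$ lines.

Build a complete binary tree on these arcs, and let $U_\nu$ be the union of the arcs below node $\nu$. We associate a possibly empty region $\Delta_\nu$ with each node:

- For a leaf, $\Delta_\nu$ is the interior of the convex hull of $U_\nu$.
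- For an internal node, $\Delta_\nu$ is the open triangle spanned by the two endpoints of $U_\nu$ and the common endpoint of the arcs of its children.

These $O(n/k)$ regions are disjoint and lie in $P^+$. They cover $P^+$, apart from the chords that join the endpoints of each $U_\nu$. The chords contain $O(n)$ vertices in total.

Every region meets $O(k)$ lines. For the triangles we observed this above. For the leaves it holds because a line that meets $\Delta_\nu$ must cross $U_\nu$. Let $b_\nu$ be the number of blue lines that meet $\Delta_\nu$. A line crosses at most two of the arcs $U_\nu$ on one level of the tree. By Lemma 16, the numbers $b_\nu$ on one level therefore sum to at most $8k$.

**Lemma 17.** *For $2\le k\le n$ and $0\le j\le k$, an arrangement of $n$ red and blue lines has $O(k^2+(n/k)L(k))$ $j$-vertices.*

*Proof.* We apply Theorem 3 to every $\Delta_\nu$ with $r=O(k)$, and sum its three terms separately. By Lemma 16, the mixed vertices contribute $O(k^2)$. By Lemma 5, the terms $L(r)$ contribute $O((n/k)L(k))$.

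Level $i$ of the tree has $2^i$ nodes. By concavity, the sum of $b_\nu^{0.99}$ over these nodes is at most $2^{0.01i}(8k)^{0.99}$. The last terms thus contribute
$$O\Bigl(\sum_{i=0}^{h}2^{0.01i}k^{1.99}\Bigr)=O\bigl((n/k)^{0.01}k^{1.99}\bigr)=O\bigl(n^{0.01}(k^2)^{0.99}\bigr)=O(n+k^2).$$
Finally, $n=O((n/k)L(k))$ because $L(k)\ge k-1$. This also accounts for the vertices on the chords. ∎

Lemma 17 gives $F(n,k)=O(k^2+(n/k)L(k))$. By Lemma 8 this is $O(k^2+f(n,k))$. Conversely, $F(n,k)\ge f(n,k)$, and $F(n,k)=\Omega(k^2)$ by Lemma 8. We conclude:

**Theorem 1.** *For $2\le k\le n/2$ we have $F(n,k)=\Theta(k^2+f(n,k))=\Theta(k^2+(n/k)L(k))$.*
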